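\documentclass[preprint,showkeys,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{s}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Diffusion in Flipping Periodic Potentials of Arbitrary Shape:\\
Exact Solution and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Overdamped Brownian motion in a one-dimensional periodic potential whose sign
is reversed by Markovian dichotomous noise is solved for an arbitrary profile.
The problem factorizes into two copies of the problem in the frozen potential.
This gives the effective diffusion coefficient $D_{eff}$, and the whole scaled
cumulant generating function of the displacement, in terms of one explicit
Floquet exponent. We then optimize over all profiles. If $D$ is the free
diffusion coefficient, $L$ the period, $\nu$ the switching rate and $E$ the
barrier height, we prove that (i) $D_{eff}\le\max(D,\nu L^2/8)$ and (ii)
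$D_{eff}\le D+E/8$. The first bound is optimal at every rate and extends to
large deviations. In the second the constant $1/8$ is optimal. A potential
that accelerates diffusion therefore exists if and only if $\nu>8D/L^2$. We
also obtain a sum rule over the switching rates and closed formulas for
sawtooth, rectangular and elliptic profiles.
\end{abstract}

\keywords{Brownian motion, Dichotomous noise, Acceleration of diffusion, Large
deviations}

\maketitle

\section{Introduction}

Brownian transport in periodic structures that fluctuate in time underlies the
theory of ratchets and molecular motors~\cite{Rei02,Jul97}. When the mean
current vanishes, the main transport quantity is the effective diffusion
coefficient $D_{eff}$. Formulas valid for an arbitrary profile are known for
fixed potentials~\cite{Lif62}, tilted potentials~\cite{Rei01,Lin01}, and
potentials modulated by white noise~\cite{Dub03,Spa06}. Time-dependent forces
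can raise $D_{eff}$ above the free value $D$~\cite{Gan96,Sch98,Dub03}.

Noise with a finite correlation time is harder to treat, even for a potential
that flips between $U(x)$ and $-U(x)$. Spagnolo and Dubkov~\cite{Spa06,Dub05}
studied this model for supersymmetric profiles, $U(x)+U(x-L/2)=\mathrm{const}$.
They used a jump model to reach an integro-differential equation, which they
solved for the sawtooth and rectangular shapes. Homogenization expresses
$D_{eff}$ through the solution of a cell problem~\cite{Pav05}. Very recently
Frydel~\cite{Fry26} eliminated the cell problem by duality, for a class of
fluctuations that includes flipping. He showed that at zero current $D_{eff}$
is given by a spatial invariant built from stationary densities and fluxes.
These still have to be found from coupled Fokker--Planck equations. To our
knowledge, neither a solution for a general profile nor the largest attainable
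value of $D_{eff}$ has been obtained.

Here we obtain both, with no symmetry assumption. We show that products of two
solutions of the \emph{frozen} problem, taken at two different values of the
spectral parameter, are eigenfunctions of the \emph{switching} problem. This
gives all long-time cumulants of the displacement, Eq.~(\ref{scgf}), and in
particular $D_{eff}$, Eq.~(\ref{main}). From the same construction we derive
\begin{equation}
\sup_U D_{eff}=\max\left(D,\frac{\nu L^2}{8}\right),\qquad
D_{eff}\le D+\frac{\max U-\min U}{8},
\label{summary}
\end{equation}
where $\nu$ is the switching rate and the supremum is over all profiles of
period $L$. We also find the supremum of the entire generating function,
Eq.~(\ref{boundscgf}). The solution confirms the qualitative conclusions of
Refs.~\cite{Spa06,Dub05} but corrects their formulas for dichotomous noise.

\section{Randomly switching potential of arbitrary profile}

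The particle obeys the Langevin equation
\begin{equation}
\frac{dx}{dt}=-U'(x)\,\eta(t)+\xi(t),\qquad x(0)=0.
\label{lang}
\end{equation}
Here $\xi$ is Gaussian white noise with
$\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$, and $\eta=\pm1$ is an independent
Markov process that changes sign at rate $\nu$. The potential is continuous
and $L$-periodic, with a bounded, piecewise continuous derivative. We put
$E=\max U-\min U$ and keep the parameters of Ref.~\cite{Spa06},
\begin{equation}
\beta=E/D,\qquad \omega=\nu L^2/(2D).
\end{equation}
We measure $x$ in units of $L$ and $t$ in units of $L^2/D$, and write $u=U/D$.
The backward operator of the process $(x,\eta)$ is then
\begin{equation}
(\mathcal{L}h)_\pm=h_\pm''\mp u'h_\pm'+2\omega\,(h_\mp-h_\pm).
\end{equation}
We want to calculate
\begin{equation}
\frac{D_{eff}}{D}=\lim_{t\to\infty}\frac{\langle x^2(t)\rangle}{2t},\qquad
\lambda(\kappa)=\lim_{t\to\infty}\frac1t\ln\langle e^{\kappa x(t)}\rangle .
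\label{defs}
\end{equation}

\subsection{Frozen potential}

For $q>0$ consider the system
\begin{equation}
a'=\tfrac12u'a+qb,\qquad b'=qa-\tfrac12u'b .
\label{dirac}
\end{equation}
In the variables $\tilde a=e^{-u/2}a$ and $\tilde b=e^{u/2}b$ it reads
\begin{equation}
\tilde a'=qe^{-u}\tilde b,\qquad \tilde b'=qe^{u}\tilde a .
\label{gauge}
\end{equation}
Thus $\tilde b''-u'\tilde b'=q^2\tilde b$, which is the backward equation in
the fixed potential with Laplace variable $q^2$.

The transfer matrix of Eq.~(\ref{gauge}) over one period has determinant $1$.
Solving by iteration, we see that all its entries are positive, for any
starting point, and that half its trace is
\begin{equation}
\Delta(q)=1+\sum_{n=1}^\infty q^{2n}
\int\limits_{0<x_1<\dots<x_{2n}<1}
\cosh\Big[\sum_{j=1}^{2n}(-1)^ju(x_j)\Big]dx_1\cdots dx_{2n}.
\label{hill}
\end{equation}
The $n$th coefficient is at most $\cosh(n\beta)/(2n)!$, so the series
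converges for all $q$. The eigenvalues of the transfer matrix are
$e^{\pm\gamma(q)}$, where the Floquet exponent $\gamma>0$ is defined by
\begin{equation}
\cosh\gamma(q)=\Delta(q).
\label{gamma}
\end{equation}
By Eq.~(\ref{hill}), $\gamma$ is analytic for $q>0$, has a positive
derivative, and increases from $0$ to $\infty$.

By the Perron--Frobenius theorem, the solution of Eq.~(\ref{dirac}) with
multiplier $e^{\gamma}$ can be chosen with both components positive for all
$x$. The solution with multiplier $e^{-\gamma}$ has nonzero components of
opposite signs for all $x$. When normalized by $a(0)=1$, both solutions depend
continuously on $q$.

\subsection{Switching potential}

For real $\tau$ let
\begin{equation}
q_1=\sqrt\omega\,e^{\tau},\qquad q_2=\sqrt\omega\,e^{-\tau}.
\end{equation}
Let $(a_1,b_1)$ be the growing solution of Eq.~(\ref{dirac}) at $q=q_1$, and
$(a_2,-b_2)$ the decaying solution at $q=q_2$, with all $a_j,b_j>0$. We form
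the positive products
\begin{equation}
P=a_1a_2,\qquad R=b_1b_2,\qquad A=a_1b_2,\qquad B=b_1a_2 .
\end{equation}
For $q_1=q_2$ these are the ``squared eigenfunctions'' of soliton
theory~\cite{AKNS}. They satisfy $PR=AB$. Under $x\to x+1$ each is multiplied
by $e^\kappa$, where $\kappa=\gamma(q_1)-\gamma(q_2)$. From
Eq.~(\ref{dirac}),
\begin{equation}
\begin{aligned}
P'&=u'P+q_1B-q_2A, &\qquad B'&=q_1P-q_2R,\\
R'&=-u'R+q_1A-q_2B, &\qquad A'&=q_1R-q_2P .
\end{aligned}
\label{prod}
\end{equation}
Now define
\begin{equation}
h_+=q_1B+q_2A,\qquad h_-=q_1A+q_2B .
\end{equation}
Then $h_+'=(q_1^2-q_2^2)P$ and $h_-'=(q_1^2-q_2^2)R$. Differentiating again,
\begin{align*}
h_+''-u'h_+'&=(q_1^2-q_2^2)(q_1B-q_2A)=(q_1^2+q_2^2)h_+-2q_1q_2h_-,\\
h_-''+u'h_-'&=(q_1^2-q_2^2)(q_1A-q_2B)=(q_1^2+q_2^2)h_--2q_1q_2h_+ .
\end{align*}
Since $q_1q_2=\omega$, we have found a positive eigenfunction:
\begin{equation}
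\mathcal{L}h=\lambda h,\qquad \lambda=(q_1-q_2)^2 .
\end{equation}

The derivatives $h_\pm'$ are locally Lipschitz, so It\^o's formula applies.
The drift is bounded, and $h_\pm$ and $h_\pm'$ grow at most exponentially.
Hence $e^{-\lambda t}h_{\eta(t)}(x(t))$ is a martingale. Let $C(\tau)$ be the
ratio of the largest to the smallest value taken by the two positive periodic
functions $e^{-\kappa x}h_\pm(x)$. The martingale has constant mean, so for
all $t$ and either value of $\eta(0)$,
\begin{equation}
C(\tau)^{-1}\le e^{-\lambda t}\langle e^{\kappa x(t)}\rangle\le C(\tau).
\label{sandwich}
\end{equation}
The second limit in Eq.~(\ref{defs}) therefore exists, and we obtain it in the
exact parametric form
\begin{equation}
\boxed{\;\lambda=4\omega\sinh^2\tau,\qquad
\kappa=\gamma(\sqrt\omega\,e^{\tau})-\gamma(\sqrt\omega\,e^{-\tau}).\;}
\label{scgf}
\end{equation}

The map $\tau\mapsto\kappa$ is odd and analytic, has a positive derivative,
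and covers the real line. Thus $\lambda(\kappa)$ is even and analytic for all
real $\kappa$. By the G\"artner--Ellis theorem~\cite{Tou09}, $x(t)/t$ obeys a
large deviation principle whose rate function is the Legendre transform of
$\lambda$. Evenness includes the absence of a ratchet current for asymmetric
profiles, which is known~\cite{Fry26}; see Refs.~\cite{Ren11,Cub16} for
related dualities and hidden symmetries.

At $\tau=0$ the functions $h_+$ and $h_-$ equal the same constant, so
$C(\tau)\to1$ as $\tau\to0$. Also
$\lambda=\kappa^2/\gamma'(\sqrt\omega)^2+O(\kappa^4)$. Taking
$\kappa=k/\sqrt t$ in Eq.~(\ref{sandwich}), we find for every real $k$
\[
\langle e^{kx(t)/\sqrt t}\rangle\to\exp\left[k^2/\gamma'(\sqrt\omega)^2\right].
\]
Hence $x(t)/\sqrt t$ converges to a Gaussian variable together with all its
moments, and
\begin{equation}
\boxed{\;\frac{D_{eff}}{D}=\frac{1}{\gamma'(\sqrt\omega)^2}
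=\frac{\Delta(q)^2-1}{\Delta'(q)^2}\bigg|_{q=\sqrt\omega}.\;}
\label{main}
\end{equation}
With Eq.~(\ref{hill}), this is an explicit formula for every profile,
switching rate and thermal noise intensity. Higher scaled cumulants follow by
expanding Eq.~(\ref{scgf}). For example,
$\lambda^{(4)}(0)=-(2\gamma'''+6\gamma''/q)/\gamma'^{\,5}$ at
$q=\sqrt\omega$.

We shall need an integral form of these results. Put
\begin{equation}
s(x)=\frac{P+R}{A+B},\qquad \ell=\int_0^1s\,dx .
\end{equation}
Equation~(\ref{prod}) gives $[\ln(A+B)]'=(q_1-q_2)s$. Integrating over a
period, and using continuity at $\tau=0$, we get
\begin{equation}
\ell=\kappa/\sqrt\lambda\quad(\tau>0),\qquad
\ell=\gamma'(\sqrt\omega)=\sqrt{D/D_{eff}}\quad(\tau=0).
\label{ell}
\end{equation}
The equality $\ell=\gamma'$ is a version of the classical relation between the
Floquet exponent and the diagonal Green function~\cite{Joh82}. At $\tau=0$ the
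functions $R$ and $P$ are proportional to the stationary densities for
$\eta=+1$ and $\eta=-1$. The constant $(A+B)^2=4PR+(B-A)^2$ is then, up to
normalization, the invariant of Ref.~\cite{Fry26}.

\section{Slowly and rapidly switching potential}

For small $q$ we have
$\Delta=1+\frac12q^2\int_0^1e^udx\int_0^1e^{-u}dx+O(q^4)$. As $\omega\to0$,
Eq.~(\ref{main}) therefore gives the Lifson--Jackson formula~\cite{Lif62},
\begin{equation}
\frac{D_{eff}}{D}\to\left[\int_0^1e^udx\int_0^1e^{-u}dx\right]^{-1}.
\end{equation}

To treat rapid switching, take $\tau=0$, $q=\sqrt\omega$ and
$\chi_j=\ln(a_j/b_j)$. Then
\[
s=\frac{\cosh[(\chi_1+\chi_2)/2]}{\cosh[(\chi_1-\chi_2)/2]} .
\]
By Eq.~(\ref{dirac}), the periodic functions $F_1=2q\sinh\chi_1$ and
$F_2=-2q\sinh\chi_2$ satisfy
\[
F_1'=2q\cosh\chi_1\,(u'-F_1),\qquad F_2'=-2q\cosh\chi_2\,(u'-F_2).
\]
Hence $F_1(x)$ is a weighted average of $u'$ to the left of $x$, and $F_2(x)$
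is a weighted average to the right. The total weight beyond a distance $d$ is
at most $e^{-2qd}$. It follows that $|F_j|\le\max|u'|$, and that $F_j\to u'$ at
each continuity point as $q\to\infty$. Since
$s=1-F_1F_2/(8q^2)+O(q^{-4})$, dominated convergence gives
\begin{equation}
\frac{D_{eff}}{D}=1+\frac{1}{4\omega}\int_0^1u'^2dx+o(\omega^{-1}).
\label{fast}
\end{equation}
Thus every nonconstant potential of our class accelerates diffusion at all
sufficiently high rates.

White noise modulation of intensity $2D_\eta$ corresponds to replacing $U$ by
$\sqrt{2\nu D_\eta}\,U$ and letting $\nu\to\infty$. The same averaging argument
shows that $\sinh\chi_1$ and $-\sinh\chi_2$ stay bounded and tend to
$\sqrt{D_\eta/D}\,U'$. In the original units,
\begin{equation}
\frac{D_{eff}}{D}\to
\left[\frac1L\int_0^L\frac{dx}{\sqrt{1+D_\eta U'(x)^2/D}}\right]^{-2}.
\end{equation}
The white noise formula of Refs.~\cite{Dub03,Spa06} is therefore also a limit
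of Eq.~(\ref{main}).

The slow and rapid regimes are linked by an identity. Integrating
$(\ln a_1b_1)'=2q\cosh\chi_1$ gives $\gamma=q\int_0^1\cosh\chi_1\,dx$. The
bound on $F_1$ then yields $0\le\gamma(q)-q\le\max u'^2/(8q)$. So
$\gamma(q)-q$ vanishes both at $q=0$ and at infinity, and Eq.~(\ref{main})
gives the sum rule
\begin{equation}
\int_0^\infty\left(\sqrt{\frac{D}{D_{eff}(\omega)}}-1\right)d\sqrt\omega=0 .
\label{sum}
\end{equation}
In this sense the slowing down at low rates is exactly compensated by the
acceleration at higher rates, for every profile.

\section{Limits to the acceleration of diffusion}

We now optimize over the profile. Let $u$ be nonconstant and $\tau\ge0$. Put
$S=q_1+q_2$ and $\epsilon=(q_1-q_2)/S=\tanh\tau$, and introduce the periodic
functions
\begin{equation}
y=\frac{B-A}{A+B},\qquad v=\frac{P-R}{P+R},\qquad
\phi=\artanh v=\frac12\ln\frac PR .
\end{equation}
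Both $y$ and $v$ lie in $(-1,1)$, and $PR=AB$ becomes
\begin{equation}
s^2(1-v^2)=1-y^2 .
\label{quad}
\end{equation}
For a periodic function $f$ we use the notation
\[
\dot f=\frac{f'}{Ss},\qquad \av{f}=\frac1\ell\int_0^1f\,s\,dx .
\]
Then $\av{1}=1$, $\av{1/s}=1/\ell$ and $\langle\dot f\rangle_s=0$. In
particular, $\dot y$ times any continuous function of $y$ has zero average.
Equation~(\ref{prod}) gives $(B-A)'=S(P-R)$ and
\[
2\phi'=2u'+\frac Ss\left(\frac{\epsilon+y}{1+v}-\frac{\epsilon-y}{1-v}\right).
\]
With Eq.~(\ref{quad}) these relations become
\begin{equation}
\dot y=v-\epsilon y,\qquad \dot\phi=\dot u+\frac{y-\epsilon v}{1-y^2}.
\label{flow}
\end{equation}
We insert $v=\dot y+\epsilon y$ in the second equation and average. Because
$u$ is periodic and $\epsilon<1$, the result is
\begin{equation}
\av{\frac{y}{1-y^2}}=0 .
\label{balance}
\end{equation}

\subsection{Fixed switching rate}

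By Eq.~(\ref{quad}), $s^{-2}=X_1X_2$, where
\[
X_1=\frac{1-v^2}{1-\epsilon vy},\qquad X_2=\frac{1-\epsilon vy}{1-y^2}.
\]
Both factors are positive, and the Cauchy--Schwarz inequality gives
\begin{equation}
\ell^{-2}\le\av{X_1}\av{X_2}.
\label{cs}
\end{equation}
We bound both averages in terms of the range of $y$. The function $y$ is not
constant, since otherwise Eqs.~(\ref{balance}) and (\ref{flow}) would give
$y=v=u'=0$. By Eq.~(\ref{balance}) its range is $[-r_-,r_+]$ with
$0<r_\pm<1$. Define
\[
r=\frac{r_++r_-}{2},\qquad
\theta=\frac{(1-\epsilon^2)r^2}{1-\epsilon^2r^2}\in(0,1).
\]

For $X_2$ we borrow the device behind the Bhatia--Davis variance
bound~\cite{Bha00}. The inequality $(r_+-y)(y+r_-)\ge0$ can be written as
\[
1-y^2\ge1-r_+r_--(r_+-r_-)y ,
\]
and it is strict on some interval. Divide by $1-y^2$ and average. Using
Eq.~(\ref{balance}) and $r_+r_-\le r^2$, we get
$\av{(1-y^2)^{-1}}<(1-r^2)^{-1}$. Since
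$1-\epsilon vy=1-\epsilon^2y^2-\epsilon y\dot y$, it follows that
\begin{equation}
\av{X_2}=\epsilon^2+(1-\epsilon^2)\av{\frac1{1-y^2}}
<\frac{1-\epsilon^2r^2}{1-r^2}=\frac1{1-\theta}.
\label{X2}
\end{equation}

The other factor can be written as $X_1=J(1-w^2)$, with
\[
w=\frac{v-\epsilon y}{1-\epsilon vy},\qquad
J=\frac{1-\epsilon vy}{1-\epsilon^2y^2}
=1-\frac{\epsilon y\dot y}{1-\epsilon^2y^2}.
\]
Here $J>0$ and $\av{J}=1$, so $\av{X_1}\le1-\av{J|w|}^2$ by the
Cauchy--Schwarz inequality. Let $g(y)=\int_0^y(1-\epsilon^2z^2)^{-1}dz$. This
function is odd, and it is convex on $[0,1]$. In one period $y$ crosses its
range at least twice. Therefore
\[
\av{J|w|}=\frac1{S\ell}\int_0^1\frac{|y'|\,dx}{1-\epsilon^2y^2}
\ge\frac{2[g(r_+)+g(r_-)]}{S\ell}\ge\frac{4g(r)}{S\ell}.
\]
For $\tau>0$ define $\rho\in(0,\tau)$ by $\tanh\rho=\epsilon r$. Since
$\sinh z/z$ increases for $z>0$,
\[
\frac{g(r)}{g(1)}=\frac\rho\tau\ge\frac{\sinh\rho}{\sinh\tau}=\sqrt\theta .
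\]
For $\tau=0$ the first and last members both equal $r$. With
$\ell_0=4g(1)/S$ we thus have
\begin{equation}
\av{X_1}\le1-\theta\,\ell_0^2/\ell^2 .
\label{X1}
\end{equation}

Combining Eqs.~(\ref{cs})--(\ref{X1}) gives
\begin{equation}
\ell^2>1-\theta+\theta\ell_0^2\ge\min(1,\ell_0^2).
\label{key}
\end{equation}
At $\tau=0$ we have $\ell_0=2/\sqrt\omega$. By Eq.~(\ref{ell}), every
nonconstant potential therefore satisfies
\begin{equation}
\boxed{\;D_{eff}<\max\left(D,\frac{\nu L^2}{8}\right).\;}
\label{boundrate}
\end{equation}
In particular, for $\omega\le4$ diffusion is slowed down whatever the shape
and height of the barriers.

For $\tau>0$ we have $\ell_0=4\tau/\sqrt\lambda$, and Eq.~(\ref{key}) says that
$\kappa>\min(\sqrt\lambda,4\tau)$. So either $\lambda<\kappa^2$ or
$\lambda<4\omega\sinh^2(\kappa/4)$. Since $\lambda$ is even, we obtain for all
$\kappa\ne0$
\begin{equation}
\lambda(\kappa)<\max\left\{\kappa^2,\;
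2\omega\left[\cosh(\kappa/2)-1\right]\right\}.
\label{boundscgf}
\end{equation}
The first entry describes free Brownian motion. The second describes a random
walk that makes a step $\pm L/2$ at each flip. In Sec.~\ref{saw} we show that
the right-hand sides of Eqs.~(\ref{boundrate}) and (\ref{boundscgf}) are the
exact suprema.

\subsection{Fixed barrier height}

Now we fix $E$ and leave the shape, the period and the rate free. Take
$\tau=0$, put $\mu=\beta/2$, and add a constant to $u$ so that $|u|\le\mu$.
Let $G(y)$ be an odd, continuously differentiable function with $G'\ge0$. The
dot derivative of $G(y)(\phi-u)$ has zero average. By Eq.~(\ref{flow}) and
$v\phi=|v||\phi|$,
\begin{equation}
\av{\frac{yG(y)}{1-y^2}}=\av{G'(y)\,v\,(u-\phi)}
\le\av{G'(y)\,|v|\,(\mu-|\phi|)}.
\label{test}
\end{equation}
Define $z_0>0$ and $N$ by $\mu=4\sinh^2z_0$ and $N=e^{2z_0}$. Below we
construct a function $G$ such that
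\begin{gather}
G'(y)\,|v|\,(\mu-|\phi|)\le N+\frac1{1-y^2}-\frac{2\sqrt N}{s},
\label{G1}\\
yG(y)\ge y^2 .
\label{G2}
\end{gather}
When these are inserted in Eq.~(\ref{test}), the average of $(1-y^2)^{-1}$
cancels and leaves $2\sqrt N/\ell\le N+1$. Hence
$\ell^{-2}\le\cosh^2z_0=1+\beta/8$, that is,
\begin{equation}
\boxed{\;D_{eff}\le D+\frac E8 .\;}
\label{boundE}
\end{equation}

It remains to construct $G$. Put
\[
z=z_0+\tfrac12\ln(1-y^2),\qquad c=\tfrac3{16},\qquad \zeta=\max(z-c,0).
\]
Every real $\delta$ satisfies $\delta-c\le\delta^2/(4c)=4\delta^2/3$. In
particular $\zeta\le4z_0^2/3\le\mu/3$. We set $G(0)=0$ and
\begin{equation}
G'(y)=\frac{N(1-e^{-2z})}{\mu-\zeta}\quad(z>0),\qquad G'(y)=0\quad(z\le0).
\end{equation}

To check Eq.~(\ref{G1}) we may take $\phi\ge0$. We have
$(1-y^2)^{-1}=Ne^{-2z}$ and $1/s=\sqrt N e^{-z}/\cosh\phi$. The right-hand
side of Eq.~(\ref{G1}) is therefore
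\[
2Ne^{-z}\,\frac{\cosh z\cosh\phi-1}{\cosh\phi}\ge0,
\]
which settles the case $z\le0$. For $z>0$, Eq.~(\ref{G1}) is equivalent to
\[
\sinh z\,\sinh\phi\;\frac{\zeta-\phi}{\mu-\zeta}\le\cosh(z-\phi)-1 .
\]
This is clear if $\phi\ge\zeta$. Otherwise put $\delta=z-\phi$. Then
$\zeta-\phi=\delta-c\le4\delta^2/3$, while
$\sinh z\sinh\phi\le\sinh^2z_0=\mu/4$ and $\mu-\zeta\ge2\mu/3$. The left-hand
side is thus at most $\delta^2/2\le\cosh\delta-1$, as required.

To check Eq.~(\ref{G2}), note that $G'$ is nondecreasing in $z$. So $G$ is
concave on $[0,1]$, and it suffices to prove $G(1)\ge1$. Let
$T=\sqrt{1-1/N}$ be the positive zero of $z(y)$. Then $N=1/(1-T^2)$ and
$\mu=T^4/(1-T^2)<N$. On $[0,T]$ we have
\[
\mu G'\ge N(1-e^{-2z})\left(1+\frac\zeta\mu\right)
\ge N-\frac1{1-y^2}+(1-e^{-2z})\zeta .
\]
We integrate this, using $NT-\mu=T+T^3/(1+T)$ and
$\int_0^Tz\,dy=\artanh T-T$. The result is
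\begin{equation}
\mu\,[G(1)-1]\ge\frac{T^3}{1+T}-\int_0^T\left[z-(1-e^{-2z})\zeta\right]dy .
\label{last}
\end{equation}

Suppose first that $T\le3/4$. The integral is at most $\artanh T-T$. The ratio
$(1+T)(\artanh T-T)/T^3$ is a power series with positive coefficients, and at
$T=3/4$ it equals $\frac{112}{27}(\frac12\ln7-\frac34)<0.93$. So the
right-hand side of Eq.~(\ref{last}) is positive.

Suppose now that $T\ge3/4$. The integrand is at most
\[
c+\zeta e^{-2\zeta-2c}\le\tfrac3{16}+\tfrac12e^{-11/8}<0.315,
\]
whereas $T^2/(1+T)\ge9/28>0.321$. The right-hand side of Eq.~(\ref{last}) is
again positive. This completes the proof of Eq.~(\ref{boundE}).

\section{Switching potentials with particular profiles}

\subsection{Sawtooth profile}
\label{saw}

Here $u'=\pm2\beta$ on the two half-periods, so Eq.~(\ref{dirac}) has constant
coefficients on each of them. Multiplying the two transfer matrices gives
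$\Delta=1+2(q/\alpha)^2\sinh^2(\alpha/2)$, where $\alpha=\sqrt{\beta^2+q^2}$.
Equivalently,
\begin{equation}
\sinh\frac\gamma2=\frac q\alpha\sinh\frac\alpha2 .
\label{gsaw}
\end{equation}
With Eq.~(\ref{scgf}) this determines all scaled cumulants. In particular,
with $\alpha=\sqrt{\beta^2+\omega}$,
\begin{equation}
\frac{D_{eff}}{D}=
\frac{\alpha^4\left[\beta^2+\omega\cosh^2(\alpha/2)\right]}
{\left[2\beta^2\sinh(\alpha/2)+\omega\alpha\cosh(\alpha/2)\right]^2}.
\label{Dsaw}
\end{equation}
For piecewise linear profiles $D_{eff}$ is also accessible by the method of
Ref.~\cite{Fry26}, which treats the two-state model, and we claim no priority
for such special cases. We use this one to show that our bounds are sharp.

As $\beta\to0$ we have $D_{eff}\to D$ and $\lambda(\kappa)\to\kappa^2$. As
$\beta\to\infty$ at fixed $\omega$, Eq.~(\ref{Dsaw}) gives
$D_{eff}\to\nu L^2/8$. In the same limit Eq.~(\ref{gsaw}) gives
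$\gamma=\beta+2\ln(q/\beta)+o(1)$. The increasing functions $\kappa(\tau)$ thus
converge to $4\tau$, and $\lambda(\kappa)\to2\omega[\cosh(\kappa/2)-1]$. Hence
Eqs.~(\ref{boundrate}) and (\ref{boundscgf}) cannot be improved at any
$\omega$ or $\kappa$. An accelerating profile exists exactly when $\omega>4$.

If instead $D\to0$ at fixed $E$, $L$ and $\nu$, Eq.~(\ref{Dsaw}) gives
\begin{equation}
D_{eff}\to\frac{\nu L^2}{8}\left(1+\frac{\nu L^2}{4E}\right)^{-2}.
\end{equation}
This equals $E/8$ at $\nu=4E/L^2$, so the constant $1/8$ in
Eq.~(\ref{boundE}) is optimal. At weak thermal noise, the sawtooth flipped at
this rate is asymptotically the best of all potentials of height $E$.

Equation~(\ref{Dsaw}) shares the limits $\beta^2/[4\sinh^2(\beta/2)]$ at small
$\omega$ and $1+\beta^2/\omega$ at large $\omega$ with the formula of
Ref.~\cite{Spa06}. For high barriers, however, that formula gives $\nu L^2/7$
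and the threshold $\omega=3.5$, both of which Eq.~(\ref{boundrate}) excludes.
The difference comes from the jump model, which gives the two configurations
equal weights at the start of every passage over a distance $L$. With high
barriers each flip moves the particle by $\pm L/2$. A passage then takes on
average four flips from a minimum and three from a maximum, and equal weights
give $\nu L^2/7$. But every passage ends at a minimum, so the correct count is
four, which gives $\nu L^2/8$.

\subsection{Rectangular profile}

The series (\ref{hill}) and its derivatives in $q$ are continuous under bounded
pointwise convergence of $u$. Equations~(\ref{scgf}) and (\ref{main})
therefore extend to steps, understood as limits of steep continuous walls. For
$u=\beta$ on one half-period and $u=0$ on the other, Eq.~(\ref{gauge}) gives
$\Delta=\cosh^2(q/2)+\cosh\beta\,\sinh^2(q/2)$. Thus
\begin{equation}
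\sinh\frac\gamma2=\cosh\frac\beta2\,\sinh\frac q2,\qquad
\frac{D_{eff}}{D}=1-\frac{\tanh^2(\beta/2)}{\cosh^2(\sqrt\omega/2)} .
\end{equation}
Diffusion is slower than free at every rate, as concluded in
Ref.~\cite{Spa06}. The denominator $\cosh(2\sqrt\omega)$ found there must be
replaced by $\cosh^2(\sqrt\omega/2)$. Equations~(\ref{fast}) and (\ref{sum})
were derived for a bounded force and do not apply to steps. Here the integral
in Eq.~(\ref{sum}) equals
$\lim_{q\to\infty}(\gamma-q)=2\ln\cosh(\beta/2)$.

\subsection{Elliptic profile}

The factorization also gives a closed formula for a smooth potential of any
height. Let
\[
u=2\ln\mathrm{dn}(2\mathsf Kx,k),\qquad \beta=-2\ln k',\qquad
k'=\sqrt{1-k^2},
\]
and let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of
modulus $k$. This profile is nearly sinusoidal for small $k$. Its frozen
problem is the one-gap Lam\'e equation, familiar from supersymmetric quantum
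mechanics~\cite{Dun98}.

In this subsection primes on functions refer to the variable $2\mathsf Kx$.
Put $p=\sqrt\omega/(2\mathsf K)$ and $n=e^u$. The differential equation for
$\mathrm{dn}$ gives
\[
u'^2=4(1+k'^2-n-k'^2/n),\qquad u''=-2(n-k'^2/n).
\]
At $\tau=0$ the system (\ref{prod}) is solved by all products of Floquet
solutions, so its multipliers are $1,1,e^{\pm2\gamma}$. The constant $A+B$
decouples. The remaining equations for $P$, $R$ and $Y=B-A$ are
\[
P'=u'P+pY,\qquad R'=-u'R-pY,\qquad Y'=2p(P-R),
\]
and their periodic solution is therefore unique up to a factor. Substitution
shows that it is
\[
P=p^2+n,\qquad R=p^2+k'^2/n,\qquad Y=-pu'.
\]
Then $(A+B)^2=4PR+Y^2=4(p^2+1)(p^2+k'^2)$. Both $n$ and $k'^2/n$ have the
spatial mean $\mathsf E/\mathsf K$, so Eq.~(\ref{ell}) yields
\begin{equation}
\frac{D_{eff}}{D}=
\frac{(\omega+4\mathsf K^2)(\omega+4k'^2\mathsf K^2)}
{(\omega+4\mathsf K\mathsf E)^2}.
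\end{equation}
The region of acceleration is given exactly by
\begin{equation}
\omega>\frac{4\mathsf K\,(\mathsf E^2-k'^2\mathsf K^2)}
{(1+k'^2)\mathsf K-2\mathsf E}.
\end{equation}
This threshold tends to $\pi^2$ for low barriers. For high barriers it tends
to the universal lower limit $4$.

\section{Conclusions}

The long-time statistics of a Brownian particle in a randomly flipping periodic
potential are determined by the Floquet exponent of the frozen potential. This
gives the effective diffusion coefficient and the large deviations for any
profile. The known formulas for fixed potentials and for white noise
modulation are limiting cases.

The solution also shows how much acceleration flipping can produce. There is
none for $\nu\le8D/L^2$, and above this rate the supremum of $D_{eff}$ is
$\nu L^2/8$. Barriers of height $E$ add at most $E/8$ to the free diffusion
coefficient. This last bound is reached in the limit $E/D\to\infty$; we have
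not determined the best profile at finite $E/D$. The factorization relies on
opposite configurations with equal switching rates, and it does not cover
on-off or asymmetric noise.

\end{document}
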